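\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\title{Border strips and a short proof of Stanley's open problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{demo}[1]{\trivlist\item[\hskip\labelsep{\bf #1.}]}{\endtrivlist}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\hgt{\operatorname{ht}}

\begin{document}
\maketitle

\begin{abstract}
At FPSAC'03, R.~P.~Stanley asked for a proof that a four-parameter sum of Schur
functions depends on the even power sums only through an explicit exponential
factor. M.~Ishikawa settled the problem by evaluating Pfaffians (\cite{I}).
We give a short proof without Pfaffians or determinant evaluations.
The statement amounts to a first order differential equation in each even power
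sum. The Murnaghan--Nakayama rule turns this equation into a sum along the
boundary of a Young diagram, and that sum telescopes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Theorem~\ref{thm:main} below was proposed by R.~P.~Stanley as an open problem at
the FPSAC conference of 2003, and was proved by M.~Ishikawa \cite{I}.
Ishikawa writes the sum in $2n$ variables as a Pfaffian by the minor summation
formula of \cite{IW}. He converts the Pfaffian into a determinant by an
extension of Sundquist's identities \cite{Su}, and then computes the effect on
this determinant of adjoining two variables $t,-t$.
More general Pfaffian identities of the same kind are proved in \cite{IOTZ},
and the Pfaffian method is applied to related sums in \cite{IZ}.
We know of no proof of the theorem by a different route.

The purpose of this paper is to give an elementary one, in three steps.
In Section~\ref{sec:MN} we use the Murnaghan--Nakayama rule to differentiate
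the sum, and to multiply it, by a power sum.
In Section~\ref{sec:strip} we compare the two results by a telescoping sum.
In Section~\ref{sec:proof} we integrate the resulting differential equation.
The only results quoted in the proof are the two textbook facts in
Theorem~\ref{thm:MN}. Section~\ref{sec:cor} recovers the corollaries on Schur
functions and their deformations given in \cite{I}.

Several ideas are borrowed. Our differential equation is an infinitesimal form
of Ishikawa's recurrence for adjoining $t,-t$ (\cite{I}, Section~4), which he
obtains from his determinant. Comparing the ways to enlarge a diagram with the
ways to reduce it is the method of differential posets \cite{Sta1}, where single
cells give $\partial F/\partial p_1=(1+p_1)F$ for $F=\sum_\lambda s_\lambda$.
The description of border strips by the boundary path (Lemma~\ref{lem:rim}) is
classical (see \cite{Sta2}, Exercise~7.59, and \cite{Be} for the unweighted
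comparison of addable and removable strips).
What we add is the weighted telescoping argument for Theorem~\ref{thm:strip}.

Our notation for symmetric functions is that of \cite{Ma}. In particular
$s_\lambda$ is a Schur function and $p_r$ is a power sum.
Let $a,b,c,d$ be indeterminates and put $R=\mathbb{Q}[a,b,c,d]$.
Infinite sums of symmetric functions are taken in $R[[p_1,p_2,\dots]]$.
We identify a partition with its diagram, in which the cell $(i,j)$ lies in row
$i$ from the top and column $j$ from the left. Give each cell of
$\mathbb{Z}^2$ the weight
\[
w(i,j)=\begin{cases}
a&\text{if $i$ is odd and $j$ is odd,}\\
b&\text{if $i$ is odd and $j$ is even,}\\
c&\text{if $i$ is even and $j$ is odd,}\\
d&\text{if $i$ is even and $j$ is even,}
\end{cases}
\]
and let $\omega(S)$ be the product of the weights of the cells in a finite set
$S$. For a partition $\lambda$ this is Stanley's weight
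\[
\omega(\lambda)=a^{\sum_{i}\lceil\lambda_{2i-1}/2\rceil}
b^{\sum_{i}\lfloor\lambda_{2i-1}/2\rfloor}
c^{\sum_{i}\lceil\lambda_{2i}/2\rceil}
d^{\sum_{i}\lfloor\lambda_{2i}/2\rfloor}.
\]
For example, $\omega((3,1))=aba\cdot c$.

\begin{theorem}[Ishikawa]\label{thm:main}
Let $z=\sum_\lambda\omega(\lambda)s_\lambda$, summed over all partitions. Then
\begin{equation}\label{eq:main}
\log z-\sum_{n\geq1}\frac{a^n(b^n-c^n)}{2n}\,p_{2n}
-\sum_{n\geq1}\frac{(abcd)^n}{4n}\,p_{2n}^2
\ \in\ R[[p_1,p_3,p_5,\dots]].
\end{equation}
\end{theorem}

In \cite{I} the parameters are treated as scalars, and the ring on the right is
written $\mathbb{Q}[[p_1,p_3,p_5,\dots]]$.

We close this section with the definition of our main tool.
A \emph{border strip} of size $m$, or \emph{$m$-strip}, is a connected skew
diagram $\lambda/\mu$ with $m$ cells and no $2\times2$ block.
It has exactly one cell on each of $m$ consecutive diagonals $j-i=k$.
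Its \emph{height} $\hgt(\lambda/\mu)$ is one less than the number of rows it
meets. We say that the strip can be \emph{added} to $\mu$ and \emph{removed}
from $\lambda$.

\section{Murnaghan--Nakayama Rule}\label{sec:MN}

This section expresses two operations on $z$ in terms of border strips.
For a partition $\mu$ and an integer $m\geq1$, put
\[
A_m(\mu)=\sum_{\lambda:\ \lambda/\mu\text{ an $m$-strip}}
(-1)^{\hgt(\lambda/\mu)}\omega(\lambda),
\qquad
B_m(\mu)=\sum_{\nu:\ \mu/\nu\text{ an $m$-strip}}
(-1)^{\hgt(\mu/\nu)}\omega(\nu).
\]

\begin{prop}\label{prop:coef}
We have
\[
m\,\frac{\partial z}{\partial p_m}=\sum_\mu A_m(\mu)\,s_\mu,
\qquad
p_m\,z=\sum_\mu B_m(\mu)\,s_\mu.
\]
\end{prop}

We use the following standard facts. For (i) see \cite{Ma}, I.3, Example~11, or
\cite{Sta2}, Theorem~7.17.1. For (ii) see \cite{Ma}, I.5, Example~3.

\begin{theorem}\label{thm:MN}
Let $m\geq1$.
\begin{enumerate}
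\item[(i)] $p_ms_\mu=\sum_\lambda(-1)^{\hgt(\lambda/\mu)}s_\lambda$, summed over
the $\lambda$ for which $\lambda/\mu$ is an $m$-strip.
\item[(ii)] For the scalar product in which the Schur functions are orthonormal,
$m\,\partial/\partial p_m$ is adjoint to multiplication by $p_m$. $\Box$
\end{enumerate}
\end{theorem}

\begin{demo}{Proof of Proposition~\ref{prop:coef}}
By (ii), the coefficient of $s_\mu$ in $m\,\partial z/\partial p_m$ is
$\langle z,p_ms_\mu\rangle$, which is $A_m(\mu)$ by (i).
The second formula is (i) applied to each term of $z$. $\Box$
\end{demo}

\section{A Border Strip Identity}\label{sec:strip}

The main result of this section relates $A_m$ and $B_m$ when $m$ is even.

\begin{theorem}\label{thm:strip}
For every partition $\mu$ and every $n\geq1$,
\begin{equation}\label{eq:strip}
A_{2n}(\mu)-(abcd)^nB_{2n}(\mu)=\bigl((ab)^n-(ac)^n\bigr)\,\omega(\mu).
\end{equation}
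\end{theorem}

We first fix notation. Let $\bar\mu$ consist of the cells of $\mu$ and all cells
$(i,j)$ with $i\leq0$ or $j\leq0$. This set is \emph{closed}, meaning that it
contains the left and upper neighbours of each of its cells.
For $k\in\mathbb{Z}$, let $u_k$ be the first cell of the diagonal $j-i=k$ outside
$\bar\mu$, and let $v_k=u_k-(1,1)$ be the last one inside.
For example, when $\mu=(3,1)$ the picture is
\[
\begin{array}{cccccc}
\bullet&v_1&v_2&u_3&u_4&\cdots\\
\bullet&u_0&u_1&u_2\\
u_{-2}&u_{-1}\\
u_{-3}\\
\vdots
\end{array}
\]
where the two dots are the cells $v_0$ and $v_{-1}$.

If $u_k=(i,j)$, then $(i-2,j-1)\in\bar\mu$ and $(i,j+1)\notin\bar\mu$.
So $u_{k+1}$ is the upper or the right neighbour of $u_k$.
Put $\ep_k=1$ in the first case and $\ep_k=0$ in the second.
The path $(u_k)$ runs up the first column for $k\ll0$, and along the first row
for $k\gg0$. Put
\[
S_k=\{u_{k+1},\dots,u_{k+2n}\},\qquad
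T_k=\{v_{k+1},\dots,v_{k+2n}\},\qquad
h_k=\ep_{k+1}+\dots+\ep_{k+2n-1}.
\]
Both $S_k$ and $T_k$ are connected, contain no $2\times2$ block, and meet
$h_k+1$ rows.

\begin{lemma}\label{lem:rim}
The $2n$-strips that can be added to $\mu$ are the $S_k$ with
$(\ep_k,\ep_{k+2n})=(1,0)$. Those that can be removed from $\mu$ are the $T_k$
with $(\ep_k,\ep_{k+2n})=(0,1)$.
\end{lemma}

\begin{demo}{Proof}
A $2n$-strip has one cell on each of $2n$ consecutive diagonals, so an addable
one is some $S_k$ and a removable one is some $T_k$.
The cell to the left of $u_l$, which is also the cell below $v_l$, is $v_{l-1}$
if $\ep_{l-1}=1$ and $u_{l-1}$ otherwise.
The cell above $u_l$, which is also the cell to the right of $v_l$, is $u_{l+1}$
if $\ep_l=1$ and $v_{l+1}$ otherwise.
Hence closedness of $\bar\mu\cup S_k$ or $\bar\mu\setminus T_k$ can fail only at
the two ends of the strip. The first set is closed exactly when $\ep_k=1$ and
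$\ep_{k+2n}=0$, and the second exactly when $\ep_k=0$ and $\ep_{k+2n}=1$.
In the latter case $S_k$ avoids the first column and the first row, so
$T_k\subseteq\mu$. $\Box$
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:strip}}
Put $W_k=\omega(S_k)$. The product $w(u_l)w(v_l)$ is $ad$ for even $l$ and $bc$
for odd $l$, so $W_k\,\omega(T_k)=(abcd)^n$. Therefore
\[
\omega(\mu\cup S_k)=\omega(\mu)W_k,
\qquad
(abcd)^n\,\omega(\mu\setminus T_k)=\omega(\mu)W_k
\]
whenever $S_k$ is addable or $T_k$ is removable, respectively.
By Lemma~\ref{lem:rim}, the left side of \eqref{eq:strip} is $\omega(\mu)$ times
\begin{equation}\label{eq:sum}
\sum_{k\in\mathbb{Z}}(\ep_k-\ep_{k+2n})(-1)^{h_k}W_k,
\end{equation}
a sum with finitely many nonzero terms.

Let $\chi_k=1$ if the rows of $u_k$ and $u_{k+2n}$ have the same parity, and
$\chi_k=0$ otherwise. These two rows differ by $h_k+\ep_k$, while the rows of
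$u_{k+1}$ and $u_{k+2n+1}$ differ by $h_k+\ep_{k+2n}$. Thus
\[
\chi_{k+1}-\chi_k
=\frac{(-1)^{h_k+\ep_{k+2n}}-(-1)^{h_k+\ep_k}}{2}
=(\ep_k-\ep_{k+2n})(-1)^{h_k}.
\]
If $\chi_k=1$, then the columns of $u_k$ and $u_{k+2n}$ also have the same parity,
because their diagonals differ by $2n$. So $w(u_k)=w(u_{k+2n})$, that is,
$W_{k-1}=W_k$. Consequently the $k$th term of \eqref{eq:sum} is
\[
(\chi_{k+1}-\chi_k)W_k=\chi_{k+1}W_k-\chi_kW_{k-1},
\]
and the sum telescopes. For $k\gg0$ we are in the first row, where
$\chi_kW_{k-1}=(ab)^n$. For $k\ll0$ we are in the first column, where
$\chi_kW_{k-1}=(ac)^n$. Hence \eqref{eq:sum} equals $(ab)^n-(ac)^n$. $\Box$
\end{demo}

In the example $\mu=(3,1)$ with $n=1$, the addable strips are $S_{-4}$, $S_{-1}$
and $S_2$, and the only removable strip is $T_0$. In the order $k=-4,-1,0,2$,
the sum \eqref{eq:sum} reads $-ac+cd-cd+ab$.

\section{A Proof of Stanley's Open Problem}\label{sec:proof}

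\begin{demo}{Proof of Theorem~\ref{thm:main}}
Multiply \eqref{eq:strip} by $s_\mu$ and sum over $\mu$.
Proposition~\ref{prop:coef} gives
\[
2n\,\frac{\partial z}{\partial p_{2n}}
=\bigl(a^n(b^n-c^n)+(abcd)^np_{2n}\bigr)\,z\qquad(n\geq1).
\]
Since $z$ has constant term $1$, we may divide by it and obtain
\[
\frac{\partial\log z}{\partial p_{2n}}
=\frac{a^n(b^n-c^n)}{2n}+\frac{(abcd)^n}{2n}\,p_{2n}.
\]
So every $\partial/\partial p_{2n}$ annihilates the series in \eqref{eq:main}.
As $R\supseteq\mathbb{Q}$, no even power sum occurs in that series. $\Box$
\end{demo}

\section{Corollaries}\label{sec:cor}

For completeness we deduce the corollaries of Theorem~\ref{thm:main} stated in
\cite{I}.

\begin{corollary}
Let $y$ be the sum of the $s_\lambda$ for which all parts of $\lambda$ and of its
conjugate are even. Then
$\log y-\sum_{n\geq1}p_{2n}^2/(4n)\in\mathbb{Q}[[p_1,p_3,p_5,\dots]]$.
\end{corollary}

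\begin{demo}{Proof}
Tile the quadrant by $2\times2$ blocks, and put $b=c=1$ and $d=a^{-1}$ in
\eqref{eq:main}. Then $\omega(\lambda)=a^{e}$, where $e$ counts the blocks that
$\lambda$ meets but does not contain. All coefficients now lie in
$\mathbb{Q}[a]$, and setting $a=0$ turns $z$ into $y$. $\Box$
\end{demo}

The argument for the next statement is credited in \cite{I} to Stanley and to
A.~Lascoux. Put $\gamma_r=(1-t^r)/(1-q^r)$, define $g_r$ by
$\sum_r g_r\xi^r=\exp\bigl(\sum_{r\geq1}\gamma_rp_r\xi^r/r\bigr)$, and let
$G_\lambda=\det(g_{\lambda_i-i+j})$. The $g_r$ are the one-row Macdonald
functions $Q_{(r)}(x;q,t)$, and at $q=0$ the $G_\lambda$ are the big Schur
functions.

\begin{corollary}
The series
\[
\log\sum_\lambda\omega(\lambda)G_\lambda
-\sum_{n\geq1}\frac{a^n(b^n-c^n)}{2n}\,\gamma_{2n}\,p_{2n}
-\sum_{n\geq1}\frac{(abcd)^n}{4n}\,\gamma_{2n}^2\,p_{2n}^2
\]
involves only odd power sums.
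\end{corollary}

\begin{demo}{Proof}
The homomorphism $p_r\mapsto\gamma_rp_r$ sends the complete symmetric function of
degree $r$ to $g_r$. By the Jacobi--Trudi formula it sends $s_\lambda$ to
$G_\lambda$. Apply it to \eqref{eq:main}. $\Box$
\end{demo}

\begin{thebibliography}{9}

\bibitem{Be}
C.~Bessenrodt, On hooks of Young diagrams,
\emph{Ann. Comb.} \textbf{2} (1998), 103--110.

\bibitem{I}
M.~Ishikawa, Minor summation formula and a proof of Stanley's open problem,
\emph{Ramanujan J.} \textbf{16} (2008), 211--234; arXiv:math/0408204.

\bibitem{IOTZ}
M.~Ishikawa, S.~Okada, H.~Tagawa and J.~Zeng,
Generalizations of Cauchy's determinant and Schur's Pfaffian,
\emph{Adv. in Appl. Math.} \textbf{36} (2006), 251--287.

\bibitem{IW}
M.~Ishikawa and M.~Wakayama, Minor summation formula of Pfaffians,
\emph{Linear and Multilinear Algebra} \textbf{39} (1995), 285--305.

\bibitem{IZ}
M.~Ishikawa and J.~Zeng,
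The Andrews--Stanley partition function and Al-Salam--Chihara polynomials,
\emph{Discrete Math.} \textbf{309} (2009), 151--175; arXiv:math/0506128.

\bibitem{Ma}
I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Sta1}
R.~P.~Stanley, Differential posets,
\emph{J. Amer. Math. Soc.} \textbf{1} (1988), 919--961.

\bibitem{Sta2}
R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2,
Cambridge University Press, 1999.

\bibitem{Su}
T.~Sundquist, Two variable Pfaffian identities and symmetric functions,
\emph{J. Algebraic Combin.} \textbf{5} (1996), 135--148.

\end{thebibliography}

\end{document}
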